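# Existence and Structure of Coherent–Incoherent–Twisted States in a Ring of Partially Mobile Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent–incoherent–twisted states were found numerically in a nonlocally coupled ring in which a group of phase oscillators moves periodically. They were attributed to an asymmetry of the effective interaction kernel. We prove that this model has such states, for an open set of initial phases and for all times, when the coupling is nearly global, the phase shift is close to $\pi/2$, and the moving group is small and slow. We find their threshold, the twisted phase profile, and the cross-correlation of the moving particles explicitly. The states are produced by periodic locking and release of oscillators, and they also occur when the effective kernel is exactly symmetric.

## 1. Introduction

Weakly interacting self-sustained oscillators can be described by their phases alone [1]. Under nonlocal coupling, even identical oscillators may split into a locked group and a drifting group. This pattern is known as a chimera state [2,3].

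In a stationary chimera, neighboring drifting oscillators have unrelated phases. Nonstationary chimeras can be more ordered. An asymmetric kernel sets the pattern in motion [4], and simulations show that a continuous twisted profile forms behind the traveling coherent domain [5,6].

The placement of the oscillators provides another way to shape these patterns. Positional disorder can destroy synchrony [7], and a static density modulation can stabilize two-cluster chimeras [8]. Shcherbakov et al. [9] let the particles of one segment of the ring oscillate with random amplitudes. They observed a state with three parts: a coherent domain, a twisted profile of stationary particles, and an incoherent group of moving particles. They explained the twist by the asymmetry of an approximate, amplitude-averaged kernel. To our knowledge, the only evidence for this state has been finite-time simulation.

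Here we prove that coherent–incoherent–twisted states exist in the model of [9] and persist forever in large finite ensembles. We also obtain explicit formulas for the state and show that kernel asymmetry is not necessary for it. The results hold in an asymptotic parameter range, which does not contain the values simulated in [9].

We use several known ideas. The expansion about global coupling and phase shift $\pi/2$ goes back to [3]. The description of driven phases by Riccati equations and Möbius maps is developed in [10,11]. Slow periodic unlocking of a single oscillator was studied in [12] and, by the WKB method, in [13]. Our main task is to control, uniformly in time, the feedback of the slipping oscillators on the field that drives them.

Section 2 specifies the model and the scaling. Section 3 proves that the coherent domain survives and determines the phases of the other oscillators. Section 4 derives the threshold, the twist, and the cross-correlation. The Conclusion states the scope of the results.

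## 2. Model

On a ring of unit length, the particles have positions $x_n(t)=n/N+A_n\sin\Omega t$. The amplitudes vanish outside $M=\{n:|n/N-1/2|\le\sigma\}$. On $M$ they are independent and uniform on $[\mu-\Delta,\mu+\Delta]$, with $\mu\ge0$. The phases obey

$$
\dot\varphi_n=\operatorname{Im}\big(H_ne^{-i\varphi_n-i\alpha}\big),\qquad
H_n=\frac1N\sum_jG(x_j-x_n)e^{i\varphi_j},\qquad
G(x)=\frac{\kappa\cosh\kappa(\{x\}-\frac12)}{2\sinh(\kappa/2)}. \tag{1}
$$

The effective kernel proposed in [9] is

$$
G_{\rm eff}=G(\tilde x-x)+\big[\langle A\rangle(\tilde x)-\langle A\rangle(x)\big]G'(\tilde x-x)\sin\Omega t. \tag{2}
$$

It does not depend on $\Delta$, and it equals $G$ when $\mu=0$.

**Scaling.** Put

$$
\beta=\frac\pi2-\alpha,\quad J=\frac{\kappa^2\sigma^2}{\beta^2},\quad m=\frac\mu\sigma,\quad d=\frac\Delta\sigma,\quad k=Jm,\quad \nu=\frac\Omega\beta,\quad\eta=\kappa+\sigma.
$$

We fix $J>0$, $m$ and $d$, and assume throughout that

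$$
k<\tfrac9{16},\qquad 0<\beta<\tfrac13,\qquad \eta\ln(1/\beta)\le\nu^2, \tag{3}
$$

with $\nu$ small. One possible choice is $\kappa=\sigma=\nu^3$. Unless stated otherwise, the constants in $C$ and $O(\cdot)$ depend only on $J,m,d$. We write $\tau=\beta t$, $\vartheta=\Omega t=\nu\tau$, $s=\sin\vartheta$ and $T=2\pi/\Omega$.

Each particle has a *label* $\ell_n=(\xi_n,a_n)$, where $\xi_n=(n/N-1/2)/\sigma$ and $a_n=A_n/\sigma$. Its scaled position is $X_n=\xi_n+a_ns$. The *active zone* $\mathcal Z$ consists of the particles with $|\xi_n|\le1+m+d$, and the others form the *bulk* $\mathcal C$. The labels in $\mathcal Z$ fill a rectangle (moving particles) and two segments (stationary particles).

**Detuning caused by the motion.** Let $D_n=N^{-1}\sum_jG(x_j-x_n)$. The kernel has unit integral. For $|x|\le1$ it equals $1+\kappa^2(x^2/2-|x|/2+1/12)$, up to a remainder with Lipschitz constant $O(\kappa^4)$. Integrating its change over the displaced particles shows that, as $N\to\infty$, the quantity $(1-D)/\beta^2$ at position $X$ tends to $f(X,s)+2ks\sigma X+O(\eta)$. Here

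$$
f(X,s)=J\Big[\overline{B(X-as)}-B(X)\Big],\qquad
B(X)=\frac12\int_{-1}^1|X-\xi|\,\mathrm d\xi=\begin{cases}(1+X^2)/2,&|X|\le1,\\ |X|,&|X|\ge1,\end{cases}
$$

and the bar averages over $a\in[m-d,m+d]$. In the bulk, $f=-ks\operatorname{sgn}X$. Therefore

$$
\frac{1-D_n}{\beta^2}=O(\eta)+\begin{cases}f(X_n,s),&n\in\mathcal Z,\\ ksy_n,&n\in\mathcal C,\end{cases}\qquad y_n=2\sigma\xi_n-\operatorname{sgn}\xi_n. \tag{4}
$$

By the law of large numbers and equicontinuity in $(X,s)$, Eq. (4) holds for all $n$ and $t$ with probability tending to one as $N\to\infty$. From now on we assume (4) and $N\ge1/\sigma$. The $y_n$ form a uniform grid on $[-1,1]$, apart from end pieces of length $O(\sigma)$.

**Reference state.** Define $\lambda=\lambda(ks)>k|s|$ by

$$
\frac12\int_{-1}^1c\,\mathrm dy=1,\qquad c(y,\vartheta)=\sqrt{2(\lambda-ksy)}. \tag{5}
$$

At $\lambda=k|s|$ the left side equals $\frac43\sqrt{k|s|}<1$. Hence the root exists and is unique, and $c\ge c_0$ for some $c_0\in(0,1]$. The function $\lambda$ is smooth and even, with $\lambda(0)=1/2$ and $|\lambda'|<1$, and $\lambda(k)-k\to0$ as $k\to9/16$. The number $9/16$ agrees with the static locking threshold for uniformly distributed frequencies found in [14]. We set

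$$
E(X,s)=f(X,s)-\lambda(ks),\qquad
\lambda_1(\vartheta)=\frac{\int_{-1}^1c^{-1}\partial_\vartheta c\,\mathrm dy}{\int_{-1}^1c^{-1}\,\mathrm dy}. \tag{6}
$$

For $\mu=0$ we simply have $\lambda=1/2$ and $\lambda_1=0$.

**Phase variables.** Let $\Phi-\beta$ be the arithmetic mean of the bulk phases, regarded as continuous real functions of time. Put

$$
\theta_n=\varphi_n-\Phi,\qquad v_n=\frac2\beta\tan\frac{\theta_n}2,\qquad z(v)=\frac{1+iv}{1-iv}.
$$

A passage of $v_n$ through infinity is a phase slip relative to the bulk.

We call initial data *admissible* if the bulk phases differ by less than $r_0\beta$ and $v_n(0)\notin[1/3,3]$ for $n\in\mathcal Z$. Here $r_0>0$ is a sufficiently small constant depending on $J,m,d$. Admissible data form an open set. The phases in the active zone are arbitrary outside an arc of length $O(\beta)$, so no continuity of the initial profile is assumed.

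## 3. Coherent domain. Periodic locking and release

We first show that the slipping oscillators never disrupt the bulk. Put $\delta(\tau)=\nu^2+r_0e^{-c_0\tau/4}$.

**Lemma 1.** *For small $\nu$, admissible data and all $\tau\ge0$, the bulk satisfies $\theta_n/\beta=-c(y_n,\vartheta)+O(\nu+\delta)$. For each $n\in\mathcal Z$ there is a real Möbius map $U_n(\tau)=\mathrm{id}+O(\delta)$, with $U_n(0)=\mathrm{id}$, such that $v=U_n^{-1}(v_n)$ obeys*

$$
\partial_\tau v=\tfrac12v^2+E(X_n,s)-\nu\lambda_1+O(\delta)(1+v^2). \tag{7}
$$

*The same equation holds for any test phase driven by the field $H_n$.*

**Proof.** Define real quantities $P_n,q_n,F_n$ by $P_n+i\beta q_n=H_ne^{-i(\Phi-\beta)}$ and $\beta^2F_n=-\dot\Phi-P_n$. Equation (1) is then equivalent to either of

$$
\partial_\tau\theta_n=\beta F_n+\beta^{-1}P_n(1-\cos\theta_n)-q_n\sin\theta_n, \tag{8}
$$

$$
\partial_\tau v_n=F_n\big(1+\tfrac14\beta^2v_n^2\big)+\tfrac12P_nv_n^2-q_nv_n. \tag{9}
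$$

We work on the maximal time interval on which $|\theta_n/\beta+c(y_n,\vartheta)|\le c_0/2$ throughout the bulk.

*Step 1: the field.* Let $h_n=|e^{i\theta_n}-1|/\beta$, let $h$ be its mean over $\mathcal Z$, and put $\epsilon=\eta(1+h)$. The zone contains a fraction $O(\sigma)$ of the particles, and $\beta h_n\le2$. Therefore

$$
p:=\frac1N\sum_j\big[1-\cos(\theta_j+\beta)\big]\le C(\beta^2+\sigma\beta h).
$$

Since $G=1+O(\kappa^2)$, we have $P_n=D_n-p+O(\kappa^2p)$. The relation $\kappa\sigma=\sqrt J\beta$ gives $\kappa^2p/\beta^2=O(\epsilon)$.

The bulk contributes $O(\beta^2+\kappa^2)$ to $q_n$, because $\sum_{\mathcal C}(\theta_j+\beta)=0$. The zone contributes $O(\sigma(1+h))$. With $\Lambda=(\dot\Phi+1-p)/\beta^2$ we obtain

$$
F_n=\frac{1-D_n}{\beta^2}-\Lambda+O(\epsilon),\qquad q_n=O(\epsilon),\qquad P_n=1+O(\eta). \tag{10}
$$

*Step 2: the bulk.* By (4), (8) and (10), the variables $\hat v_n=\theta_n/\beta$, $n\in\mathcal C$, satisfy

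$$
\partial_\tau\hat v_n=\tfrac12\hat v_n^2+ksy_n-\Lambda+O(\epsilon).
$$

The function $v^*=-c+\nu(\partial_\vartheta c-\lambda_1)/c$ satisfies the same equation with $\Lambda$ replaced by $\lambda+\nu\lambda_1$ and with error $O(\nu^2)$. Its mean over $y$ is $-1$ by (5) and (6).

The bulk mean of $\hat v_n-v^*(y_n,\vartheta)$ is therefore $O(\sigma)$, and so is its time derivative. Subtract this mean and call the result $w_n$. Then $\sum_{\mathcal C}w_n=0$ and

$$
\partial_\tau w_n=-\tilde c_nw_n-\tilde\Lambda+O(\epsilon+\nu^2), \tag{11}
$$

where $\tilde\Lambda=\Lambda-\lambda-\nu\lambda_1$ and $\tilde c_n=-(\hat v_n+v^*)/2\in[c_0/2,C]$.

Let $\|w\|$ be the root mean square over the bulk. Averaging (11), first directly and then after multiplication by $w_n$, gives

$$
|\tilde\Lambda|\le C(\|w\|+\epsilon+\nu^2),\qquad
\partial_\tau\|w\|\le-\tfrac{c_0}2\|w\|+C(\epsilon+\nu^2). \tag{12}
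$$

In particular, $|F_n|+|q_n|\le C(1+\epsilon)$ for all $n$.

*Step 3: the slips.* The quantity $\epsilon$ can be large when many oscillators slip together, so we estimate its time integral. Let

$$
W(\theta)=\int_0^\theta\frac{\mathrm d\phi}{\beta+|e^{i\phi}-1|}.
$$

This function gains $O(\ln(1/\beta))$ per turn. Equation (8) gives

$$
\partial_\tau W(\theta_n)\ge\frac{P_nh_n^2}{2(1+h_n)}-|F_n|-|q_n|\ge\frac{h_n}4-C(1+\epsilon).
$$

By (9), $|\partial_\tau\arctan v_n|\le C(1+\epsilon)$. On an interval $I$ of length at most one, each oscillator thus makes at most $C(1+\int_I\epsilon)$ turns. Integrating the last display and averaging over $\mathcal Z$, we find

$$
\int_Ih\le C\ln(1/\beta)\Big(1+\eta\int_Ih\Big).
$$

By (3), the last term can be absorbed on the left. Hence $\int_I\epsilon\le C\nu^2$.

Take $\nu\le r_0$, so that $w_n(0)=O(r_0)$. Now (12) yields $\|w\|\le C\delta$ and $\int_I|\tilde\Lambda|\le C\max_I\delta$. Variation of constants in (11) gives $|w_n|\le C\delta$. For small $r_0$ and $\nu$ this strictly improves the assumed bound on the bulk, so the maximal interval is infinite.

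*Step 4: a pointwise error bound.* For $n\in\mathcal Z$, the Riccati equation (9) is the projective form of a planar linear system with matrix $\mathsf A+\mathsf B$. The bounded matrix $\mathsf A$ represents the explicit terms of (7). We have shown that $\int_\tau^{\tau+1}\|\mathsf B\|\le C\delta(\tau)$.

Define $U$ by $\partial_\tau U=\mathsf BU-(U-1)$ and $U(0)=1$. Variation of constants gives $\|U-1\|\le C\delta$ as long as $\|U\|\le2$, and therefore for all times. After the change of variables by $U$, the matrix of the system is $U^{-1}(\mathsf AU+U-1)=\mathsf A+O(\delta)$. This is (7). ∎

An oscillator with label $\ell$ thus feels the periodic detuning $E_\ell(\vartheta)=E(\xi+a\sin\vartheta,\sin\vartheta)$. This function has a Lipschitz derivative and equals $-1/2$ whenever $s=0$.

Call $\ell$ *regular* if all zeros of $E_\ell$ are simple. Regular labels form an open set. The maximal intervals $(\vartheta_-,\vartheta_+)$ on which $E_\ell>0$ are the *drift intervals*. With $b=\sqrt{2|E_\ell|}$, define

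$$
V(\ell,\vartheta)=\begin{cases}-b,&E_\ell<0,\\[2pt] b\tan\big(\tfrac12\Sigma-\tfrac\pi4\big),&E_\ell>0,\end{cases}\qquad
\Sigma(\ell,\vartheta)=\int_{\vartheta_-}^{\vartheta}\Big(\frac b\nu-\frac{\lambda_1}b\Big)\mathrm d\tilde\vartheta. \tag{13}
$$

A regular label is *$\rho$-nonresonant* if $|\cos\frac12\Sigma(\ell,\vartheta_+)|>\rho$ for each of its drift intervals. This excludes neighborhoods of the Bohr–Sommerfeld values, at which the number of slips changes (compare [13]).

**Theorem 1.** *Let $\mathcal K$ be a compact set of regular labels and let $\rho>0$. For sufficiently small $\nu$, all admissible data and all $t\ge T$, the following hold.*

*(a) Every bulk oscillator is locked, with $\theta_n/\beta=-c(y_n,\vartheta)+O(\nu)$.*

*(b) If $\ell_n\in\mathcal K$ is $\rho$-nonresonant, then $|z(v_n)-z(V(\ell_n,\vartheta))|\le\rho$ whenever $\vartheta$ is at distance at least $\rho$ from the zeros of $E_{\ell_n}$.*

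*(c) Any two oscillators as in (b) satisfy*

$$
|e^{i\varphi_n}-e^{i\varphi_j}|\le C'\big(|\ell_n-\ell_j|+2^{-t/T}\big),
$$

*where $C'$ depends on the model parameters but not on $N$ or $t$.*

**Proof.** Part (a) follows from Lemma 1. For (b) we follow a solution of (7), allowing constants to depend on $\mathcal K$.

Near a zero $\vartheta_0$ of $E_\ell$, write

$$
\vartheta=\vartheta_0+l\zeta,\qquad l=\big(2\nu^2/|\partial_\vartheta E_\ell(\vartheta_0)|\big)^{1/3},
$$

and call $|\zeta|\le\zeta_0$ a turning layer. Outside the layers, $\nu b^{-3}\le C\zeta_0^{-3/2}$. Below, $\approx$ means equality up to an error that becomes arbitrarily small, uniformly on $\mathcal K$, when we first take $\zeta_0$ large and then $\nu$ small.

*Locking.* Where $E_\ell<0$, the variable $u=(v+b)/(v-b)$ obeys

$$
\partial_\tau u=-b\big[u+O(\nu b^{-3}+\delta b^{-2})(1+u^2)\big]. \tag{14}
$$

Admissibility gives $|u(0)|<2$. During an initial time $\tau=O(\ln(1/\nu))$, $b$ is close to one and the error coefficient is $O(r_0)$, independently of $\mathcal K$. Afterwards $\delta\le2\nu^2$, and the coefficient is $O(\zeta_0^{-3/2})$.

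Outside the layers, the interval $|u|\le2$ is therefore forward invariant. It is compressed to $u\approx0$ over any fixed interval of $\vartheta$, which gives $v\approx-b$.

*Release.* In a layer, $Y=lv/(2\nu)$ satisfies

$$
\partial_\zeta Y=Y^2\pm\zeta+o(1)(1+Y^2)\qquad(\nu\to0),
$$

with the plus sign at $\vartheta_-$. Its flow on the projective line converges to that of $Y=-\partial_\zeta\psi/\psi$, where $\partial_\zeta^2\psi\pm\zeta\psi=0$. We use the standard Airy asymptotics [15] as $x\to+\infty$:

$$
\frac{\mathrm{Ai}}{\mathrm{Bi}}\to0,\quad \frac{\mathrm{Ai}'}{\mathrm{Ai}}\sim-\sqrt x,\quad\frac{\mathrm{Bi}'}{\mathrm{Bi}}\sim\sqrt x,\quad
\mathrm{Bi}(-x)+i\,\mathrm{Ai}(-x)\sim\frac{e^{i(\frac23x^{3/2}+\frac\pi4)}}{\sqrt\pi\,x^{1/4}}.
$$

The last relation may be differentiated.

At the entrance of the layer around $\vartheta_-$, the bound $|u|\le2$ forces

$$
\psi\propto\mathrm{Ai}(-\zeta)+O\big(\mathrm{Ai}(\zeta_0)/\mathrm{Bi}(\zeta_0)\big)\,\mathrm{Bi}(-\zeta).
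$$

Write $v=b\tan(\chi/2)$ in the drift interval. At the exit of the layer we then have $\chi\approx\frac43\zeta_0^{3/2}-\frac\pi2\approx\Sigma-\frac\pi2$ modulo $2\pi$.

*Drift.* Between the layers, (7) becomes

$$
\partial_\vartheta\chi=\frac b\nu-\frac{\lambda_1}b-\frac{\partial_\vartheta b\,\sin\chi+\lambda_1\cos\chi}{b}+O\Big(\frac\nu b\Big).
$$

Put $\hat\chi=\chi-\nu b^{-2}(\partial_\vartheta b\,\cos\chi-\lambda_1\sin\chi)$. Then $\hat\chi-\chi=O(\nu b^{-3})$ and, almost everywhere,

$$
\partial_\vartheta\hat\chi=\frac b\nu-\frac{\lambda_1}b+O(\nu b^{-5}).
$$

The zeros of $E_\ell$ are simple, so the last term integrates to $O(\zeta_0^{-3/2})$. Thus $\chi\approx\Sigma-\pi/2$ up to the next layer, as claimed in (13).

*Recapture.* Let $\Sigma_+=\Sigma(\ell,\vartheta_+)$. The solution enters the layer around $\vartheta_+$ with $\chi\approx\Sigma_+-\frac\pi2-\frac43\zeta_0^{3/2}$. By the Airy asymptotics, this corresponds to

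$$
\psi\propto\sin(\tilde\Sigma/2)\,\mathrm{Ai}(\zeta)+\cos(\tilde\Sigma/2)\,\mathrm{Bi}(\zeta),\qquad\tilde\Sigma\approx\Sigma_+.
$$

By nonresonance, the second coefficient exceeds $\rho/2$ in modulus. The $\mathrm{Bi}$ term therefore dominates at $\zeta=\zeta_0$, and $|u|\le1$ there.

We are now back in the locking step. That step requires only $|u|\le2$, so errors do not accumulate from one drift interval to the next. This proves (b) for all times.

*Loss of memory.* The argument applies to every test phase driven by $H_n$. In the coordinate $(v_n+1)/(v_n-1)$, the flow between successive multiples of $T$ is thus a real Möbius map that takes $[-1,1]$ into $[-\frac12,\frac12]$. It takes the unit disk into the disk of radius $1/2$. By the Schwarz–Pick lemma, it at least halves hyperbolic distances.

Since $G$ is Lipschitz, Gronwall's inequality shows that the maps of oscillators $n$ and $j$ differ by at most $C'|\ell_n-\ell_j|$. Iteration gives (c) at multiples of $T$. One more application of Gronwall's inequality covers the intermediate times. ∎

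Counting the turns of $\chi$ shows that the mean frequency of such an oscillator exceeds that of the bulk by

$$
\frac{\beta}{2\pi}\int_0^{2\pi}\sqrt{2\max(E_\ell,0)}\,\mathrm d\vartheta+o(\beta).
$$

The drifting oscillators are therefore not frequency locked to the coherent domain.

## 4. Coherent–incoherent–twisted states

### 4.1. Threshold and alternation

Theorem 1 reduces the classification of regimes to the sign of $E$, which has the symmetry $E(-X,-s)=E(X,s)$.

**Lemma 2.** *On the set $\{E\ge0\}$ the following hold.*

*(a) $s\,\partial_sE>0$.*

*(b) $\partial_XE>0$ for $X\le-1$, and $\partial_XE<0$ for $X\ge1$.*

*(c) If $m>0$ or $J<3$, then for each $s$ the derivative $\partial_XE$ has at most one zero $X_*(s)$, and it has the sign of $X_*-X$.*

**Proof.** (a) The function $f$ is convex in $s$ and vanishes at $s=0$, so $s\partial_sf\ge f$. Hence $s\partial_sE\ge f-k|s|\ge\lambda-k|s|>0$.

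(b) We have $\partial_Xf=J[\overline{B'(X-as)}-B'(X)]$, which is nonnegative for $X\le-1$. It vanishes there only if $X-as\le-1$ for all $a$. In that case $f=ks$ and $E<0$. The case $X\ge1$ follows by symmetry.

(c) On $(-1,1)$ we have $\partial_X^2f=-J\Pr(|X-as|>1)\le0$. Two zeros of $\partial_Xf$ would thus bound an interval on which both derivatives vanish. Since $s\ne0$, this requires $m=0$ and $d|s|\le1$. Then $E=Jd^2s^2/6-1/2$, which is negative for $J<3$. ∎

We also have $f(-1,1)\ge f(1,1)$, because $B(1+a)-B(1-a)$ is odd and increasing and $m\ge0$. Together with parts (a) and (b), this shows that some stationary particles have drift intervals if and only if

$$
E(-1,1)>0. \tag{15}
$$

For $\mu<\Delta\le\mu+2\sigma$, integration gives $f(-1,1)=k+J(d-m)^3/(12d)$. The threshold then reads

$$
\frac{\kappa^2(\Delta-\mu)^3}{12\,\Delta\,\beta^2}>\lambda(k)-k,\qquad k=\frac{\kappa^2\sigma\mu}{\beta^2}. \tag{16}
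$$

We distinguish three cases.

*Zero mean amplitude.* For $\mu=0$, Eq. (16) becomes $\kappa\Delta>\sqrt6\,\beta$. It holds, for example, at $J=2$, $d=2$. Stationary particles then drift on both sides of the moving segment. The kernel (2) is exactly symmetric in this case.

*Amplitudes of both signs.* For $\Delta>\mu>0$, the difference $f(-1,1)-k$ is a positive multiple of $J$. Indeed, $B(-1-a)\ge1+a$, with strict inequality for $a<0$. Hence (15) holds when $J$ is close enough to $9/(16m)$. For example, at $m=1/2$ and $d=1$ we also have $f(1,1)=-7J/32<0$. Stationary particles then drift only on the left during one half-period and only on the right during the other. The chimera alternates, passing through a locked configuration at $s=0$.

*Amplitudes of one sign.* For $\Delta\le\mu$, the bound $|B'|\le1$ gives $f\le k|s|<\lambda$. By Theorem 1, the whole ring becomes and remains locked, although (2) is asymmetric for $\mu>0$. Ensembles with the same effective kernel can therefore lie on opposite sides of the threshold.

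### 4.2. Twisted profile. Incoherence of the moving particles

We now show that the drifting stationary particles are twisted, while the drifting mobile ones are incoherent. Order the particles of $M$ by their current positions. Following [5,9], define

$$
\gamma_1=\frac1{|M|}\sum_jz(v_{(j)})\,z(v_{(j+1)})^*,
$$

with cyclic indices. This is the cross-correlation of [9] with one change: the Möbius transformation is centered at $\frac{2-\beta}{2+\beta}e^{i\Phi}$ instead of the order parameter of $M$.

Let $g(X,s)=\frac12\Pr(|X-as|\le1)$ be the density of the moving particles. Let $S=\int_{\vartheta_-}^\vartheta b\,\mathrm d\tilde\vartheta$, so that $\Sigma-S/\nu$ is continuous in $\ell$ and independent of $\nu$. The boundary terms vanish on differentiation, so for regular labels

$$
(\partial_\xi S,\partial_aS)=\int_{\vartheta_-}^\vartheta\frac{\partial_XE}{b}\,(1,\sin\tilde\vartheta)\,\mathrm d\tilde\vartheta. \tag{17}
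$$

**Theorem 2.** *Assume (15), and assume that $m>0$ or $J<3$. Let $N\to\infty$ and then $\nu\to0$ under (3). If both $m>0$ and $d>1$, omit a set of values of $1/\nu$ of density zero. For almost every $\vartheta\in(0,2\pi)$, the following hold at the times $t=jT+\vartheta/\Omega$. Convergence is in probability, uniformly in $j\ge1$ and in admissible data.*

*(a) The bulk is coherent. All but a vanishing fraction of the particles in $\mathcal Z$ follow (13) with vanishing error.*

*(b) The drifting stationary particles form a twisted profile. On each side of the moving segment, $S$ is strictly monotone in $\xi$. Between two drifting positions $\xi$ and $\tilde\xi$ on the same side, the profile (13) makes $|S(\xi)-S(\tilde\xi)|/(2\pi\nu)+O(1)$ full turns.*

*(c) The drifting mobile particles are incoherent. At positions $X$ with $E>0$, their variables $v_n$ have the limiting Cauchy density $b/[\pi(v^2+b^2)]$. Moreover,*

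$$
\gamma_1\to\int g(X,s)\left(\frac{1-b_+}{1+b_+}\right)^2\mathrm dX,\qquad b_+=\sqrt{2\max(E(X,s),0)}. \tag{18}
$$

*For $\vartheta$ near $\pi/2$ or $3\pi/2$, all three groups are present and the limit (18) is less than one.*

**Proof.** *(a)* We first check that almost every label is regular. For stationary labels, Lemma 2(a) shows that the zeros of $E_\ell$ are simple unless $E(\xi,\pm1)=0$. By Lemma 2(c), this excludes finitely many $\xi$.

For moving labels, fix $a$. By Lemma 2(a), the zero set of $E(\xi+as,s)$ is a $C^1$ curve in the $(\xi,s)$ plane. Multiple zeros in $s$ occur only at critical values of its projection to $\xi$. These form a null set by Sard's theorem. Labels with a zero at $s=\pm1$ lie on finitely many lines.

Now let $\mathcal K$ exhaust the regular labels and let $\rho\to0$, both so slowly with $\nu$ that Theorem 1 applies. The labels become uniformly distributed as $N\to\infty$, so it suffices to show that the measure of the resonant labels tends to zero.

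For a fixed regular label, each $\Sigma_+$ is an affine function of $1/\nu$ with positive slope. The label is therefore resonant only on a set of $1/\nu$ of density zero. By Fubini's theorem and dominated convergence, the measure of the resonant labels has zero long-run average in $1/\nu$. It thus tends to zero outside a set of density zero.

If $m=0$ or $d\le1$, no frequencies need to be omitted. By symmetry, consider $s>0$, and note that (15) implies $d>m$. Substitution into $\partial_Xf=0$ gives

$$
X_*=0\quad(m=0),\qquad X_*=-1+(\sqrt d-\sqrt m)^2s\quad(0<m<d\le1).
$$

Along a trajectory we then have $X_*-X=p_0+p_1s$, with $(p_0,p_1)\ne0$ for almost every label. By (17) and Lemma 2(c), the full action $S_+=S(\ell,\vartheta_+)$ satisfies $p_0\partial_\xi S_++p_1\partial_aS_+>0$. For stationary labels, $\partial_\xi S_+\ne0$ by Lemma 2(b).

The values of $S_+$ therefore have an absolutely continuous distribution. By the Riemann–Lebesgue lemma, $\Sigma_+$ becomes equidistributed modulo $2\pi$. The resonant set thus has vanishing measure as $\nu\to0$.

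*(b)* Monotonicity follows from (17) and Lemma 2(b). The number of turns follows from (13).

*(c)* Particles at the same position have labels on the line $\xi+as=X$. The derivative of $S$ along this line is $Q=\partial_aS-\sin\vartheta\,\partial_\xi S$. For a fixed label, (17) gives

$$
\partial_\vartheta Q=-\cos\vartheta\,\partial_\xi S,\qquad\partial_\vartheta\partial_\xi S=\partial_XE/b.
$$

By Lemma 2(c), $\partial_XE\ne0$ for almost every drifting pair $(\ell,\vartheta)$. The derivative of a $C^1$ function vanishes almost everywhere on its zero set. Applying this fact twice shows that $Q\ne0$ almost everywhere.

For almost every $\vartheta$ and $X$, the Riemann–Lebesgue lemma now shows that $\Sigma$ becomes uniform modulo $2\pi$ along the line. Hence $V$ has the stated Cauchy limit. The function $z$ is bounded and analytic in the upper half-plane, so the conditional mean $\bar z_\nu(X)$ of $z(V)$ tends to

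$$
z(ib)=\frac{1-b}{1+b}.
$$

Where $E<0$, $V$ depends only on $X$, and $|\bar z_\nu|=1$.

It remains to pass from these means to neighboring pairs. By part (a), we may replace $v_n$ by $V(\ell_n,\vartheta)$, which depends neither on $j$ nor on the initial data. At fixed $\nu$, the function $z(V)$ is bounded and continuous almost everywhere. We may therefore approximate it in $L^1$ by a continuous function of the label.

Suppose first that the labels are independent. We argue as for nearest-neighbor rank correlations [16]. Conditionally on all positions, the labels remain independent. The conditional variance of $\gamma_1$ is thus $O(1/|M|)$, and its conditional mean is

$$
\frac1{|M|}\sum_j\bar z_\nu(X_{(j)})\,\bar z_\nu(X_{(j+1)})^*.
$$

The gaps between consecutive positions tend to zero, so this sum converges to $\int g\,|\bar z_\nu|^2\,\mathrm dX$.

In our model the $\xi_n$ lie on a grid. Replace them by an ordered independent uniform sample $\tilde\xi_n$. Shift each $a_n$ by $(\xi_n-\tilde\xi_n)/s$, cyclically within $[m-d,m+d]$. Up to ordering, the new labels are independent and uniform. Since $\max|\xi_n-\tilde\xi_n|\to0$, all but $o(|M|)$ particles keep their positions and change their labels by $o(1)$. Only $o(|M|)$ neighboring pairs change, so the limit is the same. Letting $\nu\to0$ gives (18).

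Finally, (15) implies $d>m$, and hence $g(-1,1)>0$. Near $s=\pm1$, positive fractions of both the stationary and the moving particles of the zone therefore drift. ∎

The two drifting groups differ in their histories. Locking erases the initial phases, so by Theorem 1(c) the phase becomes a Lipschitz function of the label outside the exceptional set. Neighboring stationary particles have nearly equal labels and form a continuous twisted profile. Moving particles meet at a common position after following different paths, and their accumulated phases differ by amounts of order $1/\nu$. The two groups are disjoint in rest position, although the edge of the moving cloud overlaps the twisted region in space.

## 5. Conclusion

We have proved that a ring of partially mobile identical oscillators supports coherent–incoherent–twisted states that recur in every period of the motion, forever, for an open set of initial data. Equations (15) and (16) give their threshold, Eq. (13) gives the phase profile, and Eq. (18) gives the cross-correlation. The motion weakens the local field and releases oscillators that were recently locked. The kernel asymmetry proposed in [9] is not required, since the states exist at $\mu=0$. A nonzero mean amplitude can make the twisted region alternate between the two sides of the moving segment.

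The results are asymptotic. The drifting particles form a fraction $O(\sigma)$ of the ring, so the global order parameter stays close to one, and the bulk is assumed to start nearly coherent. The twisted states displayed in [9] have $\kappa=4$, $\Delta\le\mu$ and $k\approx7$, and arise from fully random phases. A proof in that range, including the twisted state with equal amplitudes, remains open.

## References

[1] A. Pikovsky, M. Rosenblum, J. Kurths, *Synchronization: A Universal Concept in Nonlinear Sciences*, Cambridge University Press, 2001.

[2] Y. Kuramoto, D. Battogtokh, Coexistence of coherence and incoherence in nonlocally coupled phase oscillators, Nonlinear Phenom. Complex Syst. 5 (2002) 380.

[3] D. M. Abrams, S. H. Strogatz, Chimera states for coupled oscillators, Phys. Rev. Lett. 93 (2004) 174102.

[4] O. E. Omel'chenko, Travelling chimera states in systems of phase oscillators with asymmetric nonlocal coupling, Nonlinearity 33 (2020) 611.

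[5] L. Smirnov, A. Pikovsky, Traveling chimeras in oscillator lattices with advective-diffusive coupling, arXiv:2209.00723.

[6] L. Smirnov, M. Bolotov, A. Pikovsky, Nonuniformly twisted states and traveling chimeras in a system of nonlocally coupled identical phase oscillators, J. Phys. Complex. 5 (2024) 015019.

[7] L. A. Smirnov, M. I. Bolotov, G. V. Osipov, A. Pikovsky, Disorder fosters chimera in an array of motile particles, Phys. Rev. E 104 (2021) 034205.

[8] M. I. Bolotov, V. O. Munyaev, G. V. Osipov, L. A. Smirnov, Inhomogeneity-induced stabilization of two-cluster chimera states in the Kuramoto–Battogtokh model, arXiv:2612.01637.

[9] P. A. Shcherbakov, L. A. Smirnov, V. A. Kostin, M. I. Bolotov, G. V. Osipov, Atypical chimera states in an ensemble of partially mobile particles, arXiv:2512.00876.

[10] S. A. Marvel, R. E. Mirollo, S. H. Strogatz, Identical phase oscillators with global sinusoidal coupling evolve by Möbius group action, Chaos 19 (2009) 043104.

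[11] O. E. Omel'chenko, Mathematical framework for breathing chimera states, J. Nonlinear Sci. 32 (2022) 22.

[12] G. B. Ermentrout, N. Kopell, Parabolic bursting in an excitable system coupled with a slow oscillation, SIAM J. Appl. Math. 46 (1986) 233.

[13] P. Gandhi, E. Knobloch, C. Beaume, Dynamics of phase slips in systems with time-periodic modulation, arXiv:1509.03582.

[14] A. Pikovsky, Discontinuous transition to synchrony in the Kuramoto–Sakaguchi model with a uniform distribution of frequencies, arXiv:2604.10711.

[15] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974, Chapter 11.

[16] S. Chatterjee, A new coefficient of correlation, J. Amer. Statist. Assoc. 116 (2021) 2009.
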